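\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2cm]{geometry}

\title{Determination of elliptic curves by finitely many values\\ of their adjoint $p$-adic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Nastasescu proved that an elliptic curve over $\Q$, semistable at an odd prime $p$, is determined up to isogeny and quadratic twist by infinitely many values of its adjoint $p$-adic $L$-function. We prove that finitely many values, known to finite precision, are enough. For ordinary or multiplicative reduction, the number of values and the number of digits are polynomial in $p$ and in the logarithmic height of the curves, and the number of digits must grow like a power of the height. The proof combines a determination theorem for twists of a single $p$-power conductor with a bound for the denominators of twisted adjoint $L$-values.
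\end{abstract}

\section{Introduction}

Our main result is a finite form of Theorem 1 of \cite{Nas}, in which the functions $L_p(Sym^2E,s)$ and $C L_p(Sym^2E',s)$ are required to agree at infinitely many integers. The height of an elliptic curve $E/\Q$ will be $h(E)=\log\max(|c_4(E)|^3,c_6(E)^2)$, computed on a minimal model. The letter $c$ stands for a large absolute constant, which may change from one occurrence to the next.

\begin{thm}\label{main}
Let $p$ be an odd prime and let $E,E'$ be elliptic curves over $\Q$, both semistable at $p$. Let $N$, $h$ and $M$ be the larger of their conductors, of their heights, and of the sizes \eqref{size} of their $p$-adic $L$-functions. Let $K$ be an integer with
\begin{equation}\label{K}
K\geq c\,p^6(\log N)^{65}\Big(h+\frac{\log M}{\log p}\Big).
\end{equation}
Assume that for some $C\in\C_p$ one of the following holds:
\begin{enumerate}
\item[(a)] $L_p(Sym^2E,s)-CL_p(Sym^2E',s)$ has at least $K$ zeros $s\in\Z_p$, counted with multiplicity;
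\item[(b)] $|L_p(Sym^2E,n)-CL_p(Sym^2E',n)|_p\leq p^{-K}M$ for $K$ consecutive integers $n$.
\end{enumerate}
Then $E'$ is isogenous to a quadratic twist of $E$, and to $E$ itself if both conductors are square free. If neither curve is supersingular at $p$, then $M\leq(pN)^c$, so that every $K\geq c\,p^6h^{66}$ is allowed.
\end{thm}

Part (a) contains the theorem of \cite{Nas}. Since $M\geq1$, part (b) applies when $K$ consecutive values agree modulo $p^K$.

Here is the notation. Fix embeddings of $\overline{\Q}$ into $\C$ and $\C_p$. For $a\geq2$ let $X^w_a$ be the set of Dirichlet characters of conductor $p^a$ and $p$-power order. For $\chi\in X_a^w$, with Gauss sum $\tau(\chi)$, put
\begin{equation}\label{alg}
\cL(E,\chi)=\frac{p^a\,\tau(\overline\chi)^2\,L(Sym^2E,\chi,2)}{2\pi i\,\Omega^+\Omega^-},\qquad t_\chi=\chi(1+p)-1,
\end{equation}
where $\Omega^+$ and $\Omega^-$ generate the real and the purely imaginary periods of a N\'eron differential. As in \cite{Nas}, the $p$-adic $L$-function is that of \cite{DD}. It is given by a power series $F_E\in\C_p[[T]]$, convergent for $|T|_p<1$, with $L_p(Sym^2E,s)=F_E((1+p)^s-1)$ and
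\begin{equation}\label{interp}
L_p(Sym^2E,\chi)=F_E(t_\chi)=\alpha^{-2a}\cL(E,\chi)\qquad(\chi\in X^w_a).
\end{equation}
For multiplicative reduction $\alpha=\pm1$, and for ordinary reduction $\alpha$ is the unit root of $X^2-a_p(E)X+p$. In both cases $F_E$ is bounded. For supersingular reduction $\alpha$ is either root and $F_E$ is of type $o(\log^2)$. Write $\|\sum f_jT^j\|_r=\sup_j|f_j|_pr^j$ and $r_a=p^{-1/\varphi(p^{a-1})}=|t_\chi|_p$. The \emph{size} of $F_E$ is the finite number
\begin{equation}\label{size}
M(E)=\max\Big(1,\ \sup_{a\geq2}|\alpha|_p^{4a}\|F_E\|_{r_a}\Big).
\end{equation}
In the supersingular case the properties above do not specify $F_E$. We show in Section 6 that $M$ must then appear in \eqref{K}, and that some choice of $F_E$ still has size at most $(pN)^c$.

The next result shows that, apart from the exponent, a power of the height is the correct order of magnitude in (b).

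\begin{thm}\label{lower}
For every odd prime $p$ and every $K\geq1$ there are curves $E,E'$ with multiplicative reduction at $p$ and height at most $cK^2\log p$, such that $E'$ is not isogenous to a quadratic twist of $E$, and yet for some $C\in\Q^\times$ the inequality in (b) holds for all $n\in\Z_p$.
\end{thm}

Theorem \ref{main} rests on two statements about complex $L$-values, neither of which restricts the reduction at $p$. The first one, proved in Section 4, is that a single small conductor separates two curves.

\begin{thm}\label{onecond}
There is an absolute constant $c_0\geq1$ with the following property. Let $E,E'$ be elliptic curves over $\Q$ of conductor at most $N$, let $p$ be an odd prime, and let
\[
p^a\geq Q:=c_0\,p^6(\log N)^{65}.
\]
If $|L(Sym^2E,\chi,2)/L(Sym^2E',\chi,2)|$ is the same for all $\chi\in X_a^w$, then $E'$ is isogenous to a quadratic twist of $E$.
\end{thm}

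Consequently one value at a character of finite order already determines the curve.

\begin{cor}\label{onevalue}
Let $E,E'$ and $p^a$ be as in Theorem \ref{onecond}, with both curves semistable at $p$. If $L_p(Sym^2E,\chi)=CL_p(Sym^2E',\chi)$ for one character $\chi\in X_a^w$ and some $C\in\Q_p$, then $E'$ is isogenous to a quadratic twist of $E$.
\end{cor}

We deduce Theorem \ref{onecond} from the following result on $\GL(n)$, which is the subject of Section 3. The coefficients of $L(\pi,s)$ are denoted by $a_\pi(m)$.

\begin{thm}\label{gln}
Let $\pi,\pi'$ be representations of $\GL(n,\mathbb{A}_\Q)$ of analytic conductor at most $N$, where $N\geq3$. Assume that both are isobaric sums of tempered cuspidal representations with central characters of finite order. Let $q=p^a$ with $p$ odd and $a\geq2$. Suppose that for $\chi\in X_a^w$ no cuspidal constituent of $\pi\otimes\chi$ or $\pi'\otimes\chi$ is self-dual, and that $|L(\pi\otimes\chi,1)/L(\pi'\otimes\chi,1)|$ does not depend on $\chi\in X^w_a$. Then
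\begin{equation}\label{count}
\#\{\ell\leq X\text{ prime},\ \ell\neq p:\ |a_\pi(\ell)-a_{\pi'}(\ell)|\geq\eta\}\leq3p+\frac{c_1p^3X^2}{\eta q}
\end{equation}
whenever $X\geq2$, $0<\eta\leq1$ and $c_1p^2X\log(q\log N)\leq\eta q$. Here $c_1$ depends only on $n$.
\end{thm}

The second statement, proved in Section 5, is arithmetic. For an algebraic number $x$, let $\HH(x)$ be the largest absolute value of a conjugate of $x$.

\begin{thm}\label{denom}
Let $E/\Q$ have conductor $N$, let $p$ be an odd prime and let $\chi\in X_a^w$. Then $\cL(E,\chi)=u/v$ with nonzero $u,v\in\Z[\chi]$ satisfying
\[
\HH(u)\leq e^{c\,h(E)}p^{ca},\qquad \HH(v)\leq(pN)^c.
\]
\end{thm}

In Section 6 these are combined as in a transcendence proof. Theorem \ref{onecond} provides a nonzero determinant of algebraic $L$-values. By Theorem \ref{denom} it is not too small $p$-adically, while under (a) or (b) the Schwarz lemma makes it very small.

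Determination by $p$-adic $L$-functions goes back to Luo and Ramakrishnan \cite{LR}, who treated $L_p(E,s)$. Both \cite{LR} and \cite{Nas} use the identity theorem for $p$-adic analytic functions and then let the conductor tend to infinity, so neither bounds the number of values. For complex central values, effective determination on $\GL(2)$ was studied by Munshi \cite{Mun}, and determination on $\GL(3)$ by Chinta and Diaconu \cite{CD} and by Munshi and Sengupta \cite{MS}. We know of no earlier result in which a specified finite number of non-critical $p$-adic values determines the curve. Theorem \ref{gln} needs only one conductor and only absolute values, but unlike Theorem 2 of \cite{Nas} it is confined to tempered representations and to the point $s=1$. Theorem \ref{denom} is a uniform version of calculations of Sturm \cite{Stu} and of Coates and Schmidt \cite{CS}. For the integrality of twists of $L(E,1)$ see \cite{WW}.

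The factor $(\log N)^{65}$ comes from the zero-free half-plane for Dedekind zeta functions established in recent preprints, which we state in Section 2. Without that input, all our results hold with $(pN)^c$ in place of $p^6(\log N)^{65}$, and hence with $e^{ch}p^c$ in place of $p^6h^{66}$; see the end of Section 4. We do not determine the true exponent of $h$ in (b), which for fixed non-supersingular $p$ lies between $1/2$ and $66$. Nor can we decide whether in (a) a number of values independent of the curves would suffice.

\section{Preliminaries}

From now on $p$ is an odd prime, $\ell$ denotes a prime, and $q=p^a$ with $a\geq2$. Twisted $L$-functions are taken without their Euler factor at $p$. For curves semistable at $p$ that factor is trivial.

The characters in $X_a^w$ are the faithful characters of the cyclic group $\Z_p^\times/\mu_{p-1}(1+q\Z_p)$ of order $q/p$, so they form one Galois orbit. For $x\in\Z_p^\times$ let $w(x)$ be the mean of $\chi(x)$ over $\chi\in X^w_a$. A root of unity of order $p^j$ with $j\geq2$ has trace zero. Hence $w(1)=1$, $|w(x)|\leq1$, and
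\begin{equation}\label{ortho}
w(x)=0\quad\text{unless}\quad x\equiv\zeta\ \ (\mathrm{mod}\ q/p)\ \text{ for some }\zeta\in\mu_{p-1}.
\end{equation}

The prime $p$ is totally ramified in $\Q(\chi)$. So if $x\in\Z[\chi]$ is nonzero and $d=[\Q(\chi):\Q]$, then $|x|_p^d=|\mathrm{Norm}(x)|_p\geq|\mathrm{Norm}(x)|^{-1}$. This gives Liouville's inequality with no loss in the degree:
\begin{equation}\label{liou}
|x|_p\geq\HH(x)^{-1}.
\end{equation}

For $\pi$ as in Theorem \ref{gln} write $\log L(\pi,s)=\sum b_\pi(m)m^{-s}$. The coefficients are supported on prime powers, $|b_\pi(m)|\leq n$, and $b_\pi(\ell)=a_\pi(\ell)$. In the next lemma and in Section 3, constants may depend on $n$.

\begin{lem}\label{trunc}
Let $\pi$ and $\chi\in X_a^w$ be as in Theorem \ref{gln}, and let $Y=\exp(c\log^2(Nq))$. Then
\[
\log|L(\pi\otimes\chi,1)|=\mathrm{Re}\sum_{m\leq Y}\frac{b_\pi(m)\chi(m)}{m}+O(q^{-2}).
\]
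\end{lem}

\begin{proof}
No constituent of $\pi\otimes\chi$ is self-dual. Their $L$-functions are therefore entire, and have the classical zero-free region with no exceptional zero \cite[Theorem 5.42]{IK}. Their analytic conductors are $(Nq)^{O(1)}$. The prime number theorem \cite[Theorem 5.13]{IK} gives
\[
\sum_{m\leq x}b_\pi(m)\chi(m)\log m\ll x\exp(-\kappa\sqrt{\log x})\qquad(x\geq\exp(\log^2(Nq))),
\]
with $\kappa>0$ depending only on $n$. By partial summation the series for $\log L(\pi\otimes\chi,s)$ converges at $s=1$, and its tail beyond $Y$ is $O(\exp(-\frac\kappa2\sqrt{\log Y}))$. This is $O(q^{-2})$ if $c$ is large.
\end{proof}

A zero-free half-plane for Dirichlet $L$-functions, and for Hecke $L$-functions over $\Q(\sqrt{-3})$, was obtained in \cite{OAI}. It was extended to all number fields by Cureton and Thorner \cite{CT} and by Liu \cite{Liu}. We quote it in the form of \cite[Theorem 1.1]{CT}.

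\begin{thm*}[Zero-free half-plane]
The Dedekind zeta function of any number field has no zeros with $\mathrm{Re}(s)>1-\delta$, where $\delta=1/32$.
\end{thm*}

With any other fixed $\delta\in(0,1/2]$, our proofs give the exponent $1+2/\delta$ in place of $65$.

\section{Ratios of $p$-power twists on $\GL(n,\mathbb{A}_\Q)$}

As in \cite{LR,Nas}, we isolate a coefficient by averaging over $X_a^w$. We average the logarithm of the $L$-value, because its coefficients live on prime powers. As a result, the roots of unity in \eqref{ortho} interfere with only a few primes.

\begin{proof}[Proof of Theorem \ref{gln}]
Put $b=b_\pi-b_{\pi'}$ and $q_1=q/p$. Let $\lambda$ be the common value of the logarithm of $|L(\pi\otimes\chi,1)/L(\pi'\otimes\chi,1)|$. Apply Lemma \ref{trunc} to $\pi$ and $\pi'$, multiply by $2\overline\chi(\ell)$, and average over $\chi$. For $\ell\neq p$ we get
\begin{equation}\label{avg}
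2\lambda\,w(1/\ell)=\sum_{m\leq Y,\ p\nmid m}\frac{b(m)\,w(m/\ell)+\overline{b(m)}\,w(1/m\ell)}{m}+O(q^{-2}).
\end{equation}
Let $Z=c_2pX/\eta$, with a large constant $c_2$ chosen below. We will take $c_1\geq4c_2$, so that $X\leq Z\leq q$. Call a prime $\ell\leq X$, $\ell\neq p$, \emph{exceptional} if for some $\zeta\in\mu_{p-1}$ one of the following holds:
\begin{enumerate}
\item $\ell$ divides a positive integer $k\leq XZ$ that has at most two distinct prime factors and satisfies $k\equiv\zeta\pmod{q_1}$;
\item $m\equiv\zeta\ell\pmod{q_1}$ for some positive integer $m\leq Z$ prime to $\ell$.
\end{enumerate}

Fix $\zeta$. At most $2(1+XZ/q_1)$ primes satisfy the first condition. For each prime satisfying the second, choose one vector $(m,\ell)$. These vectors are primitive and distinct, so the determinant of any two is a nonzero multiple of $q_1$. Order them by slope. The triangles spanned by the origin and two consecutive vectors have disjoint interiors, have area at least $q_1/2$, and lie in $[0,Z]\times[0,X]$. Hence there are at most $1+2XZ/q_1$ such primes. The number of exceptional primes is thus at most
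\[
(p-1)\Big(3+\frac{4XZ}{q_1}\Big)\leq3p+\frac{4c_2p^3X^2}{\eta q}.
\]

Now let $\ell\leq X$, $\ell\neq p$, be non-exceptional. We use \eqref{ortho}. The first condition, with $k=\ell$, $k=m\ell$ and $k=\ell^{j-1}$, shows that the following vanish: $w(1/\ell)$; $w(1/m\ell)$ for every prime power $m\leq Z$; and $w(m/\ell)$ for $m=\ell^j\leq Z$ with $j\geq2$. The second condition shows that $w(m/\ell)=0$ for the prime powers $m\leq Z$ prime to $\ell$. So the left side of \eqref{avg} is zero, and the terms with $m\leq Z$ add up to $b(\ell)/\ell$.

The remaining nonzero terms lie in at most $2(p-1)$ classes modulo $q_1$. In each class the sum of $1/m$ over $Z<m\leq q^4$ is $O(1/Z+(\log q)/q_1)$. The sum over the primes in $(q^4,Y]$ is $O((\log\log Y)/q_1)$, by the Brun--Titchmarsh inequality. The higher prime powers beyond $q^4$ contribute $O(q^{-2})$ in all. Therefore
\[
\frac{|b(\ell)|}{\ell}\ll\frac pZ+\frac{p^2\log(q\log N)}{q}\leq\Big(\frac1{c_2}+\frac1{c_1}\Big)\frac\eta X .
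\]
If $c_2$ is large this gives $|b(\ell)|<\eta$. So every prime counted in \eqref{count} is exceptional.
\end{proof}

\section{Determination by twists of one conductor}

Let $\pi_E$ be the adjoint lift to $\GL(3,\mathbb{A}_\Q)$ of the newform attached to $E$ \cite{GJ}, so that $L(Sym^2E,\chi,s+1)=L(\pi_E\otimes\chi,s)$. It is cuspidal if $E$ has no complex multiplication. Otherwise it is the isobaric sum of a quadratic character and a self-dual dihedral cuspidal representation. In either case its constituents are tempered, with central characters of order at most $2$. Its analytic conductor is at most $N_E^c$, where $N_E$ is the conductor of $E$. At a prime of good reduction,
\begin{equation}\label{trace}
a_{\pi_E}(\ell)=a_\ell(E)^2/\ell-1.
\end{equation}
The values $L(\pi_E\otimes\chi,1)$, for $\chi\in X_a^w$, are finite and nonzero.

To apply Theorem \ref{gln} we need many small primes at which \eqref{trace} separates two curves. The construction below is that of Faltings and Serre. The count is the usual Chebotarev estimate from a zero-free half-plane, for which see also \cite{FSW}.

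\begin{lem}\label{primes}
Let $E,E'$ have conductor at most $N$, and suppose that $E'$ is not isogenous to a quadratic twist of $E$. If $X\geq c(\log N)^{1/\delta}$, then $a_\ell(E)^2\neq a_\ell(E')^2$ for $\gg X/\log X$ primes $\ell\leq X$ not dividing $2N_EN_{E'}$.
\end{lem}

\begin{proof}
Let $\rho,\rho'$ be the Galois representations on the trace zero endomorphisms of the $2$-adic Tate modules. Their traces of Frobenius are given by \eqref{trace}. Let $A\subset M_3(\Z_2)\times M_3(\Z_2)$ be the $\Z_2$-algebra spanned by the image of $(\rho,\rho')$, and let $t:A\to\Z_2$ be the difference of the two traces.

Suppose that $t=0$. Then $\pi_E\cong\pi_{E'}$ by strong multiplicity one. By \cite[Theorem 4.1.2]{Ram} the two newforms differ by a twist, which is at most quadratic as their central characters are trivial. Faltings' isogeny theorem then contradicts the hypothesis.

Hence $t(A)=2^j\Z_2$ for some $j$. The image $G$ of the Galois group in $(A/2A)^\times$ spans $A/2A$, so the class function $2^{-j}t\bmod2$ is nonzero at some $g\in G$. Let $L/\Q$ be the extension with group $G$. It has degree less than $2^{18}$ and is unramified outside $2N_EN_{E'}$. Its discriminant therefore satisfies $\log d_L\ll\log N$ \cite[Proposition 6]{Ser}. Every prime $\ell\nmid2N_EN_{E'}$ whose Frobenius is conjugate to $g$ has $a_\ell(E)^2\neq a_\ell(E')^2$.

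Let $L_0$ be the fixed field of $g$. The Hecke $L$-functions of the characters $\psi$ of $\mathrm{Gal}(L/L_0)$ are holomorphic away from $s=1$ and have product $\zeta_L$. So they have no zeros in $\mathrm{Re}(s)>1-\delta$. Fix a smooth $W\geq0$ supported in $[1/2,1]$ with integral $1$. There are $O(\log(N(|y|+2)))$ zeros with ordinate in $[y,y+1]$, so the explicit formula gives
\[
\sum_{\mathfrak a}\Lambda(\mathfrak a)\psi(\mathfrak a)W(\mathrm{Norm}(\mathfrak a)/X)=\mathbf{1}_{\psi=1}X+O(X^{1-\delta}\log N).
\]
The error term absorbs the ideals whose norm is not prime and those dividing $2N_EN_{E'}$. Multiply by $\overline\psi(g)$ and sum over $\psi$. For $X\geq c(\log N)^{1/\delta}$ we find $\gg X/\log X$ primes of $L_0$ of degree one and norm at most $X$, prime to $2N_EN_{E'}$, with Frobenius $g$. Each lies above a prime of the required kind, and fewer than $2^{18}$ lie above the same one.
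\end{proof}

\begin{proof}[Proof of Theorem \ref{onecond}]
Let $\sigma$ be a constituent of $\pi_E$ or $\pi_{E'}$, of degree $k\leq3$. If $\sigma\otimes\chi$ were self-dual, its central character would give $\chi^{2k}=1$. This is impossible, because $\chi$ has order $q/p\geq9$. Hence Theorem \ref{gln} applies to $\pi_E$ and $\pi_{E'}$, with $N^c$ in place of $N$.

Suppose that the conclusion fails, and take $X=c(p\log p+(\log N)^{32})$ and $\eta=1/X$. By \eqref{trace} and Lemma \ref{primes}, the left side of \eqref{count} is at least $c_3X/\log X$ with $c_3>0$ absolute, and this exceeds $6p$. Since $p^3X^2\log X\ll p^6(\log N)^{65}$, for large $c_0$ every $q\geq Q$ satisfies
\[
c_1p^2X^2\log(q\log N^c)\leq q\qquad\text{and}\qquad\frac{c_1p^3X^3}{q}\leq\frac{c_3X}{2\log X}.
\]
The first inequality allows us to use \eqref{count}, and the second then gives a contradiction.
\end{proof}

\begin{remark}
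The zero-free half-plane is used only in Lemma \ref{primes}. For fields of bounded degree, the lower bound in the Chebotarev theorem proved in \cite{TZ} gives at least $d_L^{-c}X/\log X$ primes $\ell\leq X$ in each Frobenius class, once $X\geq(2d_L)^c$. With $X=(pN)^c$ this yields more than $4p$ primes on the left of \eqref{count}. For $q\geq c\,p^3X^3$ the right side is at most $3p+1$. So Theorem \ref{onecond} holds with $Q=(pN)^c$ independently of \cite{OAI,CT,Liu}.
\end{remark}

\section{Complex adjoint $L$-functions}

We now prove Theorem \ref{denom}. In this section $\pi$ is the usual real number and $e(z)=e^{2\pi iz}$. Let $E$ have conductor $N$ and newform $f=\sum a_ne(nz)$. Let $\omega_E$ be a N\'eron differential, $\Lambda$ its period lattice, and $\vol(E)$ the area of $\C/\Lambda$. Then $|\Omega^+\Omega^-|$ is $\vol(E)$ or $2\vol(E)$.

Write $\Lambda=\Omega(\Z+z_0\Z)$ with $z_0$ in the standard fundamental domain. The Eisenstein series $E_4$ and $E_6$ have no common zero, so $e^{h(E)}\gg|\Omega|^{-12}$. Hence
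\begin{equation}\label{vol}
\vol(E)\gg e^{-h(E)/6}.
\end{equation}
Also $\log N\leq h(E)$, since $N$ divides the minimal discriminant. By the rationality theorem of Sturm \cite{Stu} (see also \cite{CS,Sch}),
\begin{equation}\label{equiv}
\cL(E,\chi)\in\Q(\chi),\qquad\cL(E,\chi)^\sigma=\cL(E,\chi^\sigma)\qquad(\chi\in X_a^w,\ \sigma\in\mathrm{Gal}(\overline\Q/\Q)).
\end{equation}

We will write $\cL(E,\chi)$ as a Petersson product with an integral modular form. The next three lemmas bound the denominator of such a product. The first is a weak form of Stevens' conjecture on the Manin constant. The use of unbounded denominators for that conjecture is due to Chi, Liu and Nie \cite{CLN}. We include the short argument for the form that we need.

\begin{lem}\label{manin}
Let $I(z)=\sum a_ne(nz)/n$. Then $z\mapsto\varphi(N)I(z)\bmod\Lambda$ defines a morphism $X_0(N)\to E$ over $\Q$.
\end{lem}

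\begin{proof}
The map $\lambda(\gamma)=I(\gamma z)-I(z)$ is a homomorphism $\Gamma_0(N)\to\C$. It kills $-1$ and the parabolic elements. By modularity, $m\lambda$ takes values in $\Lambda$ for some integer $m\geq1$, and $mI$ defines a morphism $X_0(N)\to E$ over $\Q$. So $\Gamma=\lambda^{-1}(\Lambda)$ has finite index.

Let $x(z)$ be the abscissa of the point $I(z)\bmod\Lambda$ on a minimal model. It is a modular function for $\Gamma$. Honda's theorem \cite[Theorem 9]{Hon} says that the formal group of the minimal model is strictly isomorphic over $\Z$ to the formal group with logarithm $\sum a_nT^n/n$. Hence $x$ has integer Fourier coefficients. Its poles in the upper half-plane lie in a fibre of $mI$ above the origin, so they have algebraic $j$-invariants. Thus $P(j)x$ is holomorphic there for some nonzero $P\in\Z[T]$.

By \cite{CDT}, a modular function for a subgroup of finite index, with poles only at the cusps and with integer coefficients, is invariant under a congruence subgroup. So the same is true of $x$. An element $\gamma\in\Gamma_0(N)$ fixing $x$ has $\lambda(\gamma)\in\Lambda$, so $\Gamma$ is a congruence subgroup. Its cusp widths divide $N$, whence $\Gamma\supset\Gamma(N)$ by Wohlfahrt's theorem \cite{Woh}. It also contains the translations, so $\Gamma\supset\Gamma_1(N)$. Hence $\varphi(N)\lambda$ takes values in $\Lambda$. The resulting morphism has rational Fourier expansions, so it is defined over $\Q$.
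\end{proof}

Put
\[
N_0=\mathrm{lcm}(N,2p),\qquad k=N_0/N,\qquad f_0(z)=f(kz),\qquad R=\prod_{\ell\mid N_0,\ \ell\geq5}\ell,\qquad N_2=2^83^5R.
\]
The standard bounds for conductor exponents give $N_0\mid N_2R$. Let $\mathcal O=\Z[e(1/N_2)]$, and let $\mathcal Y$ be the Katz--Mazur model of $X(N_2)$ over $\mathcal O$, with Hodge bundle $\underline\omega$.

We use the following facts from \cite[Chapters 5, 10, 12, 13]{KM}. The scheme $\mathcal Y$ is regular and proper, and it is smooth along the cusps, with parameter $e(z/N_2)$. Its fibres at primes not dividing $N_2$ are smooth and geometrically connected. If $\ell^n\,\|\,N_2$, then each geometric fibre above $\ell$ is reduced, and is a union of $\ell^{n-1}(\ell+1)$ smooth curves, permuted transitively by $\SL_2(\Z/N_2)$. Each of them contains a cusp and all the supersingular points. There are $(\ell-1)\nu$ supersingular points, where $\nu$ is the degree of $\underline\omega$ on $X(N_2/\ell^n)$. The following intersection argument is in the manner of \cite[VII.3]{DR}.

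\begin{lem}\label{cusps}
Let $g$ be a modular form of weight $2$ for $\Gamma(N_2)$ with integer coefficients at $\infty$, and let $t=6^{512}R^3$. Then the expansion of $tg$ at every cusp has coefficients in $\mathcal O$.
\end{lem}

\begin{proof}
We may assume that $g\neq0$. It is a section of $\underline\omega^2$ on the generic fibre. Its order along a component of a special fibre is the least valuation of its coefficients at any cusp on that component. So there is nothing to prove at primes not dividing $N_2$.

Fix a prime of $\mathcal O$ above $\ell$, where $\ell^n\,\|\,N_2$. Let $v_i$ be the order of $g$ along the component $C_i$ of the fibre. Let $C_0$ be a component with least order, and let $C_\infty$ be the one containing $\infty$, so that $v_\infty\geq0$. By transitivity,
\[
\deg\underline\omega|_{C_0}=\frac{|\SL_2(\Z/\ell^n)|\,\nu}{\ell^{n-1}(\ell+1)}=\ell^n\varphi(\ell^n)\nu.
\]
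Intersect the divisor of $g$ with $C_0$. Its horizontal part is effective, and the whole fibre has intersection zero with $C_0$. Hence
\[
2\ell^n\varphi(\ell^n)\nu\geq\sum_i(v_i-v_0)\,C_i\cdot C_0\geq(v_\infty-v_0)(\ell-1)\nu.
\]
Since $\ell$ has valuation $\varphi(\ell^n)$, the form $\ell^jg$ is integral on all components as soon as $j\geq2\ell^n/(\ell-1)$. This bound is at most $512$ for $\ell=2,3$. For $\ell\geq5$ we have $n=1$, and it is at most $3$.
\end{proof}

Write $\langle g_1,g_2\rangle_m=\int_{\Gamma_0(m)\backslash\mathbb H}g_1\overline{g_2}\,dx\,dy$ for forms of weight $2$ on $\Gamma_0(m)$.

\begin{lem}\label{pet}
There is a positive integer $\Delta\leq(pN)^c$ such that $\Delta\pi^2\langle g,f_0\rangle_{N_0}/\vol(E)$ is an algebraic integer for every $g\in M_2(\Gamma_0(N_0))$ whose coefficients are algebraic integers.
\end{lem}

\begin{proof}
By Linnik's theorem there is a prime $\ell_1\equiv1\pmod{N_0}$ with $\ell_1\leq N_0^c$. The operator $1+\ell_1-T_{\ell_1}$ kills the Eisenstein series, preserves integrality, and multiplies $\langle g,f_0\rangle_{N_0}$ by $\#E(\mathbb F_{\ell_1})$. So we may assume that $g$ is a cusp form. By linearity we may also assume that its coefficients lie in $\Z$.

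Since $N_0\mid N_2R$ and $R\mid N_2$, the map $z\mapsto z/R$ defines a morphism $\iota:X(N_2)\to X_0(N_0)$, of degree at most $N_2^3$. Compose it with $z\mapsto\varphi(N)I(kz)$. By Lemma \ref{manin} we obtain a morphism $\phi:X(N_2)\to E$ over the fraction field of $\mathcal O$. With $q_2=e(z/N_2)$, consider the differential
\[
\xi=t\,\iota^*(2\pi i\,g\,dz)=t\,\frac{N_2}{R}\,g(z/R)\,\frac{dq_2}{q_2}.
\]
It is regular on the generic fibre, and by Lemma \ref{cusps} it is regular along every component of every special fibre of $\mathcal Y$. So it is a global section of the relative dualizing sheaf.

Let $\mathcal J$ be the N\'eron model over $\mathcal O$ of the Jacobian. As $\mathcal Y$ is regular with geometrically reduced fibres, $\mathcal J^0=\mathrm{Pic}^0_{\mathcal Y/\mathcal O}$ and $\mathrm{Lie}\,\mathcal J=H^1(\mathcal Y,\mathcal O_{\mathcal Y})$ \cite[9.5/4 and 8.4/1]{BLR}. By duality, $\xi$ corresponds to an invariant differential on $\mathcal J$. The base change to $\mathcal O$ of the N\'eron model of $E$ is smooth, so $\phi^*$ extends to a morphism from it to $\mathcal J$. The pullback of $\xi$ under this morphism is the trace $\phi_*\xi$. Thus $\phi_*\xi=\lambda\omega_E$ with $\lambda\in\mathcal O$. Finally,
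\[
\lambda\,\vol(E)=\frac i2\int_{X(N_2)}\xi\wedge\overline{\phi^*\omega_E}=4t\deg(\iota)\,\varphi(N)\,k\cdot\pi^2\langle g,f_0\rangle_{N_0},
\]
and the integer in front of $\pi^2$ is independent of $g$ and at most $(pN)^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{denom}]
We use Shimura's integral \cite{Shi}. Let $N_1=(2Nq)^2$, and let $L^*$ denote a Dirichlet $L$-function without its Euler factors at the primes dividing $N_1$. With $j(\gamma,z)$ the theta multiplier and $d_\gamma$ the lower right entry of $\gamma$, put
\[
\theta_\chi(z)=\sum_{n\geq1}\chi(n)e(n^2z),\qquad
H(z,s)=L^*(\chi^2,2s+2)\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(N_1)}\chi(d_\gamma)j(\gamma,z)^{-3}\,\mathrm{Im}(\gamma z)^{s/2}.
\]
The product $\theta_\chi H$ has weight $2$ and trivial character on $\Gamma_0(N_1)$. Unfolding gives
\[
\langle\theta_\chi H(\cdot,s),f\rangle_{N_1}=\frac{\Gamma(1+s/2)}{(4\pi)^{1+s/2}}\,L^*(\chi^2,2s+2)\sum_{n\geq1}\frac{\chi(n)a_{n^2}}{n^{s+2}}.
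\]
Because $\chi^2\neq1$, the series $H(z,s)$ continues to $s=0$ with moderate growth, and $H(z)=H(z,0)$ is a holomorphic form of weight $3/2$ \cite{Shi}. Let $P_\ell(\ell^{-s})^{-1}$ be the Euler factor of $L(Sym^2E,s)$ at $\ell$. Comparing Euler factors, we get
\begin{equation}\label{unfold}
4\pi\langle\theta_\chi H,f\rangle_{N_1}=\mathcal E(\chi)L(Sym^2E,\chi,2),\qquad
\mathcal E(\chi)=\Big(1-\frac{\chi(4)}4\Big)^{\epsilon}\prod_{\ell^2\mid N,\ \ell\neq p}P_\ell\Big(\frac{\chi(\ell)}{\ell^2}\Big),
\end{equation}
where $\epsilon=1$ for odd $N$ and $\epsilon=0$ for even $N$. Each $P_\ell$ lies in $\Z[T]$, has degree at most $3$, and has reciprocal roots of absolute value at most $\ell$. Hence $4N^3\mathcal E(\chi)$ is a nonzero element of $\Z[\chi]$ with $\HH(4N^3\mathcal E(\chi))\leq N^c$.

Next we apply the Fricke involution $W$ of level $N_1$. The theta transformation formula reads
\begin{equation}\label{theta}
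(-i\sqrt{N_1}z)^{-1/2}\,\theta_\chi\Big(\frac{-1}{N_1z}\Big)=N^{1/2}\,\frac{\tau(\chi)}{\sqrt q}\,\theta_{\overline\chi}(N^2z).
\end{equation}
For $n=n_0m^2$ with $n_0$ square free, let $\psi_n$ be the odd primitive character inducing $\chi\cdot(\frac{-4n_0}{\cdot})$. Proposition 1 of \cite{Shi}, in weight $3/2$ and at $s=0$, gives
\begin{equation}\label{eis}
(-i\sqrt{N_1}z)^{-3/2}H\Big(\frac{-1}{N_1z}\Big)=\frac{2\pi}{(Nq)^{3/2}}\sum_{n\geq1}\sqrt n\,L^*(\psi_n,1)\beta(n)e(nz),
\end{equation}
where $\beta(n)=\sum\mu(m_1)\psi_n(m_1)\chi^2(m_2)/(m_1m_2)$, the sum being over $m_1m_2\mid m$ with $(m_1m_2,N_1)=1$. In particular $m\beta(n)$ is an algebraic integer.

The conductor of $\psi_n$ is $qD$, where $D$ is the prime-to-$p$ part of the absolute discriminant of $\Q(\sqrt{-n_0})$. Note that $D\mid4n_0$. We have
\[
L(\psi_n,1)=\frac{\pi i\,\tau(\psi_n)}{qD}\,B_{1,\overline{\psi}_n}.
\]
The generalized Bernoulli number becomes an algebraic integer after multiplication by $p$ \cite{Car}. The numbers $\tau(\chi)/\sqrt q$ and $\tau(\psi_n)/\sqrt{qD}$ are roots of unity, by the evaluation of quadratic Gauss sums and of Gauss sums of conductor $p^a$ with $a\geq2$ \cite{Odo}. The Euler factors removed in $L^*(\psi_n,1)$ have total denominator dividing $2N$. Hence
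\[
\frac{4pN\sqrt q}{\pi}\,\sqrt n\,L^*(\psi_n,1)\beta(n)
\]
is an algebraic integer. Multiplying \eqref{theta} by \eqref{eis}, we conclude that
\[
(\theta_\chi H)|_2W=\frac{\pi^2}{2pN^2q^2}\,\mathcal G,
\]
where $\mathcal G\in M_2(\Gamma_0(N_1))$ has algebraic integer coefficients.

Let $d=N_1/N_0$. As $f$ is a newform, $f|_2W=\pm dk\,f_0(dz)$. Every prime factor of $d$ divides $N_0$. So the operator $U_d:\sum b_ne(nz)\mapsto\sum b_{dn}e(nz)$ maps $\mathcal G$ into $M_2(\Gamma_0(N_0))$, and $\langle\mathcal G,f_0(dz)\rangle_{N_1}=d^{-1}\langle U_d\mathcal G,f_0\rangle_{N_0}$. Since $W$ is unitary, \eqref{unfold} becomes
\[
q^2\,\mathcal E(\chi)L(Sym^2E,\chi,2)=\pm\frac{2\pi^3k}{pN^2}\,\langle U_d\mathcal G,f_0\rangle_{N_0}.
\]
The factor $q\tau(\overline\chi)^2$ in \eqref{alg} is $q^2$ times a root of unity. So Lemma \ref{pet} shows that $2pN^2\Delta\,\mathcal E(\chi)\cL(E,\chi)$ is an algebraic integer.

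Take $v=8pN^5\Delta\,\mathcal E(\chi)$ and $u=v\cL(E,\chi)$. Both are nonzero elements of $\Z[\chi]$, and $\HH(v)\leq(pN)^c$. By \eqref{equiv}, the conjugates of $\cL(E,\chi)$ are the numbers $\cL(E,\chi')$ with $\chi'\in X_a^w$. The convexity bound $|L(Sym^2E,\chi',2)|\leq(Nq)^c$ and \eqref{vol} now give the estimate for $\HH(u)$.
\end{proof}

\section{Adjoint $p$-adic $L$-functions}

We return to curves that are semistable at $p$. Theorem \ref{denom} and \eqref{liou} give, for every $a\geq2$ and every $\chi\in X_a^w$,
\begin{equation}\label{pbound}
|\cL(E,\chi)|_p\leq(pN_E)^c.
\end{equation}

\begin{lem}\label{bounded}
If $E$ is not supersingular at $p$, then $F_E$ is a nonzero element of $\Z_p[[T]]\otimes\Q$, and $M(E)=\max(1,\|F_E\|_1)\leq(pN_E)^c$.
\end{lem}

\begin{proof}
Here $\alpha\in\Z_p^\times$. By \eqref{equiv}, applying an element of $\mathrm{Gal}(\overline\Q_p/\Q_p)$ to the coefficients of $F_E$ preserves \eqref{interp}. A bounded power series is determined by its values at the points $t_\chi$ \cite{Vis}, so the coefficients lie in $\Q_p$. Also $F_E\neq0$, since $\cL(E,\chi)\neq0$. By Weierstrass preparation, $|F_E(t_\chi)|_p\to\|F_E\|_1$ as $a\to\infty$. Now use \eqref{pbound}.
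\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion follows from Lemma \ref{bounded} and $\log N\leq h$. A nontrivial quadratic twist of a curve of square free conductor has additive reduction at some prime, which explains the assertion about square free conductors.

Suppose then that $E'$ is not isogenous to a quadratic twist of $E$. After exchanging the curves and dividing by $C$ if necessary, we may assume that $|C|_p\leq1$. Put $G=F_E-CF_{E'}$. Let $q=p^a$ be the least power of $p$ with $q\geq Q$, and let $r=r_a$ and $r'=r_{a+1}$. Then
\[
1/p\leq r<r'<1,\qquad r/r'=p^{-p/q}.
\]
Since $|\alpha|_p^4\geq p^{-2}$, the definition \eqref{size} shows that $\|F_E\|_{r'}$, $\|F_{E'}\|_{r'}$ and $\|G\|_{r'}$ are at most $Mq^3$.

We first bound $\|G\|_r$ from below. By Theorem \ref{onecond} there are $\chi_1,\chi_2\in X_a^w$ such that
\[
\mathcal D=\cL(E,\chi_1)\cL(E',\chi_2)-\cL(E,\chi_2)\cL(E',\chi_1)\neq0.
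\]
By Theorem \ref{denom}, $\mathcal D=U/V$ with nonzero $U,V\in\Z[\chi_1]$ and $\HH(U)\leq e^{ch}q^c$. Hence $|\mathcal D|_p\geq|U|_p\geq e^{-ch}q^{-c}$, by \eqref{liou}. Let $\alpha'$ be the analogue of $\alpha$ for $E'$. By \eqref{interp},
\[
(\alpha\alpha')^{-2a}\mathcal D=G(t_{\chi_1})F_{E'}(t_{\chi_2})-G(t_{\chi_2})F_{E'}(t_{\chi_1}).
\]
As $|\alpha\alpha'|_p\leq1$, this gives
\begin{equation}\label{low}
\|G\|_r\geq e^{-ch}q^{-c}M^{-1}.
\end{equation}

We now bound $\|G\|_r$ from above. Let $k=\lfloor K/3\rfloor$. We claim that there is a polynomial $\mathcal R$ with $\|\mathcal R\|_1\leq p^{-k}M$ such that $G-\mathcal R$ has at least $k$ zeros in $p\Z_p$, counted with multiplicity. In case (a) take $\mathcal R=0$, since $s\mapsto(1+p)^s-1$ is an analytic isomorphism from $\Z_p$ to $p\Z_p$.

In case (b), choose $k$ consecutive integers $n_1,\dots,n_k$ among the given ones and put $t_i=(1+p)^{n_i}-1$. Let $\mathcal R$ be the Lagrange polynomial of degree less than $k$ that agrees with $G$ at these points. We have $|t_i-t_j|_p=|p(i-j)|_p$, so
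\[
\prod_{j\neq i}|t_i-t_j|_p=p^{-(k-1)}\,|(i-1)!\,(k-i)!|_p\geq p^{-2k}.
\]
Hence $\|\mathcal R\|_1\leq p^{2k-K}M\leq p^{-k}M$, as claimed.

Write $G-\mathcal R=PG_1$, where $P$ is monic of degree $k$ with roots in $p\Z_p$ and $G_1$ converges on the open unit disc. The norms $\|\cdot\|_r$ are multiplicative and increase with $r$. Also $\|P\|_r=r^k$ and $\|P\|_{r'}=r'^k$. Thus $\|G-\mathcal R\|_r\leq(r/r')^k\|G-\mathcal R\|_{r'}$, and so
\begin{equation}\label{up}
\|G\|_r\leq p^{-kp/q}Mq^3.
\end{equation}
Now $q/p<Q$ and $\log q\ll h\log p$. Comparing \eqref{low} with \eqref{up}, we obtain
\[
k\ll\frac{q}{p\log p}\,(h+\log q+\log M)\ll Q\Big(h+\frac{\log M}{\log p}\Big).
\]
This contradicts \eqref{K} when the constant there is large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{onevalue}]
In all cases $\alpha^6\in\Q_p$. Indeed, for supersingular reduction either $\alpha^2=-p$, or $p=3$ and $\alpha^6=-27$. So by \eqref{interp} the cube of $\cL(E,\chi)/\cL(E',\chi)$ lies in $\Q(\chi)\cap\Q_p$. This field is $\Q$, because $p$ is totally ramified in $\Q(\chi)$. By \eqref{equiv}, the cube of the ratio is then the same for all characters in $X_a^w$, and Theorem \ref{onecond} applies.
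\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The ring $\Z_p[[T]]/(p,T)^K$ has $J=p^{K(K+1)/2}$ elements. Consider the curves
\[
y^2+xy=x^3+pm,\qquad1\leq m\leq8J+1.
\]
They have invariants $c_4=1$ and $c_6=-1-864pm$, and discriminant $-pm(1+432pm)$. So they have multiplicative reduction at $p$, distinct $j$-invariants, and height at most $cK^2\log p$.

By Lemma \ref{bounded}, each $F_E$ is a power of $p$ times a series $F_E^0\in\Z_p[[T]]$ of norm $1$. At least nine of the curves have the same $F_E^0$ modulo $(p,T)^K$. An isogeny class over $\Q$ contains at most eight curves \cite{Ken}, so the curves isogenous to quadratic twists of a given one have at most eight $j$-invariants. Hence two of the nine, say $E$ and $E'$, are not isogenous up to quadratic twist. For a suitable power $C$ of $p$ we have $|F_E(t)-CF_{E'}(t)|_p\leq p^{-K}\|F_E\|_1\leq p^{-K}M$ for all $t\in p\Z_p$.
\end{proof}

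\begin{remark}
Let $E$ be supersingular at $p$. Adding to $F_E$ a polynomial multiple of $\log(1+T)$ preserves both \eqref{interp} and the type $o(\log^2)$. It can change the values at any finite set of nonzero $s\in\Z_p$ at will. So no bound for $K$ that ignores $M$ can follow from these two properties.

On the other hand, \eqref{interp} always has a solution of small size. Let $\Phi_a$ be the minimal polynomial of $t_\chi$ for $\chi\in X_a^w$, let $d_a$ be its degree, and put $B_a=T^{d_a}\log(1+T)/\Phi_a(T)$. This series vanishes at the points $t_\chi$ of all other conductors. We have
\[
\|B_a\|_r\leq\min(1,pr^{d_a})\,\|\log(1+T)\|_r,\qquad|B_a(t_\chi)|_p=|p/\Phi_a'(t_\chi)|_p\geq p^{a-3}.
\]
By \eqref{equiv} there is $R_a\in\Q_p[T]$ of degree less than $d_a$ with $R_a(t_\chi)B_a(t_\chi)=\cL(E,\chi)$ for all $\chi\in X_a^w$. Since $t_\chi$ is a uniformizer, \eqref{pbound} gives $\|R_a\|_1\leq p\,|R_a(t_\chi)|_p\leq p^{-a}(pN_E)^c$. Therefore $F=\sum_{a\geq2}\alpha^{-2a}R_aB_a$ converges on the open unit disc, satisfies \eqref{interp}, and has $\|F\|_r\leq(pN_E)^c\|\log(1+T)\|_r$. As $\|\log(1+T)\|_{r_a}\leq p^a$, its size is at most $(pN_E)^c$.

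Finally, semistability entered the proof of the twist-isogeny in Theorem \ref{main} only through the existence of $F_E$ and $F_{E'}$. That conclusion holds for curves with any reduction at $p$, and for any power series of finite size that satisfy \eqref{interp} with constants $\alpha\in\C_p$ such that $p^{-1/2}\leq|\alpha|_p\leq1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, The unbounded denominators conjecture, J. Amer. Math. Soc. 38 (2025).

\bibitem{Car} L. Carlitz, Arithmetic properties of generalized Bernoulli numbers, J. Reine Angew. Math. 202 (1959).

\bibitem{CLN} Z. Chi, S. Liu and P. Nie, On the Manin constant, arXiv:2610.25672.

\bibitem{CD} G. Chinta and A. Diaconu, Determination of a $\GL_3$ cuspform by twists of central $L$-values, Int. Math. Res. Not. (2005), no. 48.

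\bibitem{CS} J. Coates and C.-G. Schmidt, Iwasawa theory for the symmetric square of an elliptic curve, J. Reine Angew. Math. 375/376 (1987).

\bibitem{CT} Cureton and Thorner, preprint on the quasi-Riemann hypothesis for Dedekind zeta functions, version 2, 2026.

\bibitem{DD} A. Dabrowski and D. Delbourgo, $S$-adic $L$-functions attached to the symmetric square of a newform, Proc. London Math. Soc. 74 (1997).

\bibitem{DR} P. Deligne and M. Rapoport, Les sch\'emas de modules de courbes elliptiques, Lecture Notes in Math. 349, Springer, 1973.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields, arXiv:2610.18491.

\bibitem{GJ} S. Gelbart and H. Jacquet, A relation between automorphic representations of $\GL(2)$ and $\GL(3)$, Ann. Sci. \'Ecole Norm. Sup. 11 (1978).

\bibitem{Hon} T. Honda, On the theory of commutative formal groups, J. Math. Soc. Japan 22 (1970).

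\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Princeton Univ. Press, 1985.

\bibitem{Ken} M. A. Kenku, On the number of $\Q$-isomorphism classes of elliptic curves in each $\Q$-isogeny class, J. Number Theory 15 (1982).

\bibitem{Liu} B. Liu, Zero-free half-planes for Hecke $L$-functions over number fields and quasi-Riemann hypothesis, arXiv:2610.26835.

\bibitem{LR} W. Luo and D. Ramakrishnan, Determination of modular forms by twists of critical $L$-values, Invent. Math. 130 (1997).

\bibitem{Mun} R. Munshi, On effective determination of modular forms by twists of critical $L$-values, Math. Ann. 347 (2010).

\bibitem{MS} R. Munshi and J. Sengupta, Determination of $\GL(3)$ Hecke--Maass forms from twisted central values, arXiv:1401.7907.

\bibitem{Nas} M. M. Nastasescu, Determination of elliptic curves by their adjoint $p$-adic $L$-functions, arXiv:1406.2676.

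\bibitem{Odo} R. Odoni, On Gauss sums (mod $p^n$), $n\geq2$, Bull. London Math. Soc. 5 (1973).

\bibitem{OAI} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, github.com/openai/math, 2026.

\bibitem{Ram} D. Ramakrishnan, Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$, Ann. of Math. 152 (2000).

\bibitem{Sch} C.-G. Schmidt, $p$-adic measures attached to automorphic representations of $\GL(3)$, Invent. Math. 92 (1988).

\bibitem{Ser} J.-P. Serre, Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, Publ. Math. IH\'ES 54 (1981).

\bibitem{Shi} G. Shimura, On the holomorphy of certain Dirichlet series, Proc. London Math. Soc. 31 (1975).

\bibitem{Stu} J. Sturm, Special values of zeta functions, and Eisenstein series of half integral weight, Amer. J. Math. 102 (1980).

\bibitem{TZ} J. Thorner and A. Zaman, An explicit bound for the least prime ideal in the Chebotarev density theorem, Algebra Number Theory 11 (2017).

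\bibitem{Vis} M. M. Vi\v{s}ik, Non-archimedean measures connected with Dirichlet series, Math. USSR Sbornik 28 (1976).

\bibitem{WW} H. Wiersema and C. Wuthrich, Integrality of twisted $L$-values of elliptic curves, arXiv:2004.05492.

\bibitem{Woh} K. Wohlfahrt, An extension of F. Klein's level concept, Illinois J. Math. 8 (1964).

\end{thebibliography}

\end{document}
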